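\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The bi-Sobolev Jordan--Sch\"onflies problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35, 30C62. Secondary 30C35, 74B20}
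\keywords{Sobolev homeomorphisms, bi-Sobolev extensions, bi-Lipschitz
extensions, Jordan domains, internal distance, harmonic measure}

\begin{abstract}
We determine which homeomorphisms between the boundaries of two arbitrary
Jordan domains extend to a homeomorphism in $\W^{1,p}$ with inverse in
$\W^{1,q}$, for $1<p,q\le\infty$. It is enough that each of the two
requirements can be met separately. A single diffeomorphic extension serves
for all exponents, and it obeys pointwise estimates whose constant does not
depend on the domains. The case $p=q=\infty$ is a bi-Lipschitz extension
theorem, with linear bounds, for the internal metrics of any two Jordan domains.
\end{abstract}

\maketitle

\section{Introduction}

By the Jordan--Sch\"onflies theorem, every homeomorphism
$\varphi\colon\partial\X\to\partial\Y$ between the boundaries of two bounded
Jordan domains $\X,\Y\subset\C$ extends to a homeomorphism
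$h\colon\ol\X\to\ol\Y$. The theorem gives no control of derivatives. In
Geometric Function Theory and in Nonlinear Elasticity~\cite{AIM,Ba,HK} one
needs such control for a deformation and for its inverse at the same time. The
model problem is to minimize the \emph{total energy}
\begin{equation}\label{eq:total}
\mathscr T_{p,q}[h]=\int_\X|Dh(x)|^p\,dx+\int_\Y|Dh^{-1}(y)|^q\,dy
\end{equation}
among the homeomorphic extensions of $\varphi$. Here $|\cdot|$ is the operator
norm. Before minimizing, one has to know whether any extension has finite
energy. This is the \emph{bi-Sobolev Jordan--Sch\"onflies problem}, raised by
Koski and Onninen in~\cite{KO}.

Much is known if only the first integral in~\eqref{eq:total} is required to be
finite. There are positive results for rectifiable boundaries, John targets
and quasidisk targets~\cite{KKO,KO1,KO2}. There are also boundary
homeomorphisms that have a continuous Sobolev extension into $\C$ but no
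homeomorphic one~\cite{KO2,Zha}. For $\X$ the unit disk $\D$, Koski, Onninen
and Xu~\cite{KOX} characterized the boundary values of
$\W^{1,p}$-homeomorphisms by a Douglas condition for the internal distance of
$\Y$; see also~\cite{KLZZ}.

Much less is known about the full energy. Koski and Onninen~\cite{KO} settled
the case $\X=\Y=\D$. There it suffices that $\varphi$ and $\varphi^{-1}$ lie in
the trace spaces of $\W^{1,p}$ and $\W^{1,q}$. Bi-Lipschitz changes of variables
carry their theorem to Lipschitz domains, and Zhu~\cite{Zhu} extended it to
Orlicz--Sobolev spaces on the disk. For $p=q=\infty$ there are the theorems of
Tukia~\cite{Tu}, Jerison and Kenig~\cite{JK} and V\"ais\"al\"a~\cite{Va},
followed by the polynomial bounds of Daneri and Pratelli~\cite{DP} and the
linear bounds of Kovalev~\cite{Ko}. In all these two-sided results, both
domains are bi-Lipschitz copies of a disk or a half-plane in their internal
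metrics. Riemann maps do not reduce the general problem to that case. Even for
$p=q=2$, each of them preserves one integral in~\eqref{eq:total} and puts a
degenerate weight into the other.

We solve the problem with no assumption on the domains. For
$A,B\subset\ol\Y$, let $d_\Y(A,B)$ be the infimum of the lengths of the curves
in $\ol\Y$ that join $A$ to $B$. For $x\in\X$, let $\omega_x$ be the harmonic
measure of $\X$ at $x$, and put $\delta_\X(x)=\dist(x,\partial\X)$. Define
\begin{equation}\label{eq:Lambda}
\Lambda_\varphi(x)=\sup\left\{\frac{d_\Y\big(\varphi(I),\varphi(J)\big)}{\delta_\X(x)}
\;:\;\omega_x(I)>\tfrac15,\ \ \omega_x(J)>\tfrac15\right\},
\end{equation}
where $I$ and $J$ are closed subarcs of $\partial\X$. This lower semicontinuous
function measures how far $\varphi$ pulls apart the arcs that look large from
$x$. The function $\Lambda_{\varphi^{-1}}$ on $\Y$ is defined in the same way.

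\begin{theorem}\label{thm:main}
Let $\X$ and $\Y$ be bounded Jordan domains, let
$\varphi\colon\partial\X\to\partial\Y$ be a homeomorphism, and let
$1<p,q\le\infty$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\varphi$ has a homeomorphic extension $h\colon\ol\X\to\ol\Y$ with
$h\in\W^{1,p}(\X,\C)$ and $h^{-1}\in\W^{1,q}(\Y,\C)$.
\item $\varphi$ has a continuous extension $f\colon\ol\X\to\ol\Y$ in
$\W^{1,p}(\X,\C)$, and $\varphi^{-1}$ has a continuous extension
$g\colon\ol\Y\to\ol\X$ in $\W^{1,q}(\Y,\C)$.
\item $\Lambda_\varphi\in\LL^p(\X)$ and $\Lambda_{\varphi^{-1}}\in\LL^q(\Y)$.
\end{enumerate}
\end{theorem}

The maps $f$ and $g$ in (b) need not be injective, and they need not be related
to each other away from the boundary. The theorem comes from two pointwise
estimates in which no exponent appears. The first is the main construction of
the paper.

\begin{theorem}\label{thm:upper}
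Every homeomorphism $\varphi\colon\partial\X\to\partial\Y$ has a homeomorphic
extension $h\colon\ol\X\to\ol\Y$ that is a $C^\infty$-diffeomorphism of $\X$
onto $\Y$ and satisfies
\begin{equation}\label{eq:upper}
|Dh|\le C\Lambda_\varphi\quad\text{in }\X,\qquad
|Dh^{-1}|\le C\Lambda_{\varphi^{-1}}\quad\text{in }\Y,
\end{equation}
where $C$ is an absolute constant. If $\varphi$ has a quasiconformal extension
to $\X$, then $h$ is quasiconformal as well.
\end{theorem}

The second says that no other extension does essentially better. We write
$\mathcal M$ for the Hardy--Littlewood maximal operator.

\begin{theorem}\label{thm:lower}
If $f\colon\ol\X\to\ol\Y$ is a continuous extension of $\varphi$ in
$\W^{1,1}_{\loc}(\X,\C)$, then
$\Lambda_\varphi\le C\,\mathcal M(\chi_\X|Df|)$ in $\X$, where $C$ is an
absolute constant.
\end{theorem}

Thus $h$ and $h^{-1}$ are both optimal, up to a constant factor, in every
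Orlicz, Lorentz or weighted norm for which $\mathcal M$ is bounded.

The examples of~\cite{KO2,Zha} show that in (b) one cannot in general let $f$
and $g$ take arbitrary values in $\C$. One can if the domains are
\emph{quasiconvex}, that is, if $d_\X$ and $d_\Y$ are comparable to the
Euclidean distance. This class contains the Lipschitz domains of~\cite{KO},
all quasidisks, and domains with outward cusps.

\begin{corollary}\label{cor:qconvex}
Let $\X$ and $\Y$ be quasiconvex Jordan domains and $1<p,q\le\infty$. Then
{\rm(a)} holds if and only if $\varphi$ and $\varphi^{-1}$ have continuous
complex-valued extensions in $\W^{1,p}(\X,\C)$ and $\W^{1,q}(\Y,\C)$.
\end{corollary}

For $p=q=\infty$ we obtain a bi-Lipschitz extension theorem for arbitrary
Jordan domains. Its case $\X=\D$ contains the interior part of Kovalev's
theorem~\cite{Ko}.

\begin{corollary}\label{cor:bilip}
Suppose that
\[
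d_\X(a,b)/L'\le d_\Y\big(\varphi(a),\varphi(b)\big)\le L\,d_\X(a,b)
\qquad\text{for all }a,b\in\partial\X .
\]
Then $\varphi$ has a diffeomorphic extension with $|Dh|\le CL$ and
$|Dh^{-1}|\le CL'$, where $C$ is an absolute constant.
\end{corollary}

If $f$ and $g$ are homeomorphisms, we can also allow the exponent $1$, allow
holes, and extend across the boundary. In the last case the curve may have
positive area.

\begin{theorem}\label{thm:variants}
\begin{enumerate}[\rm(i)]
\item For all $1\le p,q\le\infty$, condition {\rm(b)} with homeomorphisms $f$
and $g$ implies {\rm(a)}.
\item For $p,q>1$ this remains true for bounded domains whose boundaries
consist of finitely many disjoint Jordan curves.
\item Let $p,q>1$, and let $f\in\W^{1,p}_{\loc}$ and $g\in\W^{1,q}_{\loc}$ be
homeomorphisms of $\C$ with $g\circ f=\id$ on a Jordan curve $\Gamma$. Then
there is a homeomorphism $h$ of $\C$ with $h=f$ on $\Gamma$,
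$h\in\W^{1,p}_{\loc}$ and $h^{-1}\in\W^{1,q}_{\loc}$.
\end{enumerate}
\end{theorem}

That two one-sided bounds can be merged at the cost of an absolute constant is
special to simply connected domains. It fails for homotopy classes on round
annuli.

\begin{example}\label{ex:annulus}
For $n\ge8$, the annulus $\{1/n\le|z|\le1\}$ has self-homeomorphisms $f$ and
$g$ with $|Df|,|Dg|\le60$ such that $g$ is homotopic to $f^{-1}$ relative to
the boundary, while every bi-Lipschitz homeomorphism $h$ homotopic to $f$
relative to the boundary satisfies
$\|Dh\|_\infty\|Dh^{-1}\|_\infty\ge(2\pi n/\log n)^2$.
\end{example}

Returning to~\eqref{eq:total}, we can now say exactly when the variational
problem is well posed.

\begin{corollary}\label{cor:min}
For $1<p,q<\infty$, the infimum of $\mathscr T_{p,q}$ over the homeomorphic
extensions of $\varphi$ is comparable to
$\int_\X\Lambda_\varphi^p+\int_\Y\Lambda_{\varphi^{-1}}^q$, with constants
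depending only on $p$ and $q$. If it is finite and $p,q\ge2$, then it is
attained.
\end{corollary}

The construction in~\cite{KO} merges dyadic arcs whose images are too short.
Ours starts instead from a surface in the product of the two domains, and
treats them symmetrically. In half-plane coordinates the surface is the graph
of the Jerison--Kenig extension~\cite{JK}, which in general is not even weakly
differentiable. We perturb each of its two projections, using the geometry of
the \emph{other} domain, and compose one perturbed projection with the inverse
of the other. This point of view was suggested by Guirardel's core of a product
of two trees~\cite{Gu}. We also borrow Minty's parametrization of monotone
graphs~\cite{Mi} and the method of the Gehring--Hayman inequality~\cite{GH}.

\section{Preliminaries}

The notations $\lesssim$ and $\approx$ refer to absolute constants. Conformal
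maps onto Jordan domains are always extended to homeomorphisms of the closures.

\subsection*{Conformal maps}
Let $G$ map a disk or a half-plane $\Omega$ conformally onto $\Y$. The theorems
of Koebe and Bieberbach~\cite[Chapter 1]{Po} give
\begin{equation}\label{eq:koebe}
\delta_\Omega(w)|G'(w)|\approx\delta_\Y(G(w)),\qquad
\left|\frac{G''(w)}{G'(w)}\right|\le\frac4{\delta_\Omega(w)} .
\end{equation}
Let $\Theta$ be a conformal map of $\D$ onto a Jordan domain. By Prawitz's
inequality, $(\Theta-\Theta(0))/\Theta'(0)$ is bounded in the Hardy space
$H^{1/4}$ by an absolute constant. Hence its radial maximal function is bounded
in $\LL^{1/4}(\partial\D)$; see~\cite[Chapters 1 and 3]{Du}. By Chebyshev's
inequality, every arc of $\partial\D$ of length at least $1$ contains a point
$a$ with
\begin{equation}\label{eq:radius}
|\Theta(ta)-\Theta(0)|\lesssim|\Theta'(0)|\qquad\text{for }0\le t\le1 .
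\end{equation}
We also need the following standard estimate.

\begin{lemma}\label{lem:diam}
If $E\subset\ol\D$ is a continuum with $\diam E\ge d>0$, then
$\diam\Theta(E)\ge c(d)|\Theta'(0)|$, where $c(d)>0$ depends only on $d$.
\end{lemma}

\begin{proof}
Normalize $|\Theta'(0)|=1$. Replacing $E$ by $tE$ and letting $t\uparrow1$, we
may assume that $E\subset\D$. By Koebe's theorems, the images of the two disks
$\ol B(\pm\frac12,\frac14)$ are at distance at least $2c_0$, with $c_0>0$
absolute. Fix $y\in\Theta(E)$. One of these disks, call it $E'$, has its image
outside $B(y,c_0)$. If $\diam\Theta(E)<c_0$, conformal invariance shows that the
curves joining $E$ to $E'$ in $\D$ have modulus at most
$2\pi/\log(c_0/\diam\Theta(E))$. This modulus also has a positive lower bound
depending only on $d$, because the disk is a Loewner
space~\cite[Chapter 8]{He}.
\end{proof}

\subsection*{The half-plane of intervals}
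We work in the tilted half-plane
\[
\HH=\{z=(z_1,z_2)\in\R^2:\sigma(z)>0\},\qquad\sigma(z)=z_1+z_2 .
\]
Thus $\delta_\HH=\sigma/\sqrt2$. We put $\ee=(1,1)$ and identify $t\in\R$ with
the boundary point $\hat t=(-t,t)$. A point $z\in\HH$ corresponds to the
interval
\[
I(z)=[-z_1,z_2],
\]
which has length $\sigma(z)$. If $m$ is its midpoint, then
$z=\hat m+\frac12\sigma(z)\ee$. The interval is seen from $z$ at a right angle.
Hence its two halves and its two complementary half-lines all have harmonic
measure $\frac14$ at $z$.

For a conformal map $G\colon\HH\to\Y$ and $c\in\R$, put
\[
\rho_c(t)=\big|G'(\hat c+\tfrac12t\,\ee)\big|,\qquad t>0 .
\]
From~\eqref{eq:koebe} we get
\begin{equation}\label{eq:rho}
|t\rho_c'(t)|\le4\rho_c(t),\qquad\text{and}\qquad
\rho_c(\sigma(w))\approx|G'(w)|\quad\text{if }c\in I(w).
\end{equation}
Apply Lemma~\ref{lem:diam} after a M\"obius map of $\HH$ onto $\D$ that sends
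$\hat c+\frac12t\ee$ to $0$. For every continuum
$E\subset\ol\HH\cap\ol B(\hat c,4t)$ with $\diam E\ge t/2$, this gives
\begin{equation}\label{eq:diamH}
\diam G(E)\gtrsim t\rho_c(t).
\end{equation}

\subsection*{A linear estimate}
The graph that we shall use has all its secants in the cone
\[
\mathcal K=\{(\xi,\zeta)\in\R^2\times\R^2:\xi_1\zeta_1\ge0,\ \xi_2\zeta_2\ge0\}.
\]
The next lemma describes linear maps that have no cancellation on
$\mathcal K$. Its hypothesis on $(\alpha,b)$ is preserved under positive linear
combinations, which will let us use a partition of unity.

\begin{lemma}\label{lem:linear}
Let $\alpha>0$ and $b\in\R^2$ satisfy $\alpha\le b_i\le9\alpha$ for $i=1,2$.
For $(\xi,\zeta)\in\mathcal K$, the vector $u=\xi+\alpha\zeta+\sigma(\zeta)b$
satisfies
\[
\tfrac1{200}\big(|\xi|+\alpha|\zeta|\big)\le|u|\le19\big(|\xi|+\alpha|\zeta|\big).
\]
\end{lemma}

\begin{proof}
We have $|u-\xi|\le19\alpha|\zeta|$, which gives the upper bound. Next,
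\[
\frac{|u||\zeta|}\alpha\ge\sum_i\frac{u_i\zeta_i}{b_i}
=\sum_i\frac{\xi_i\zeta_i}{b_i}+\alpha\sum_i\frac{\zeta_i^2}{b_i}+\sigma(\zeta)^2
\ge\frac{|\zeta|^2}9 .
\]
So $\alpha|\zeta|\le9|u|$, and then $|\xi|\le|u|+19\alpha|\zeta|\le172|u|$.
\end{proof}

\section{Construction of the extension}

This section contains the proof of Theorem~\ref{thm:upper}.

After reflecting $\Y$ if necessary, we may assume that $\varphi$ preserves
orientation. Choose conformal maps $F\colon\HH\to\X$ and $G\colon\HH\to\Y$ with
$G(\infty)=\varphi(F(\infty))$. Then $\psi=G^{-1}\circ\varphi\circ F$ is an
increasing homeomorphism of $\R$. It acts on intervals through the map
\[
\Psi(z)=\big(-\psi(-z_1),\psi(z_2)\big),\qquad I(\Psi(z))=\psi(I(z)).
\]
This is a homeomorphism of $\R^2$ that preserves $\HH$ and has boundary values
$\psi$. Let
\[
\Sigma=\{(z,w)\in\HH\times\HH:w=\Psi(z)\}.
\]
The map $\Psi^{-1}$ arises from $\psi^{-1}$ by the same formula. Hence $\X$ and
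$\Y$ enter the definition of $\Sigma$ symmetrically.

\subsection*{Step 1. Local lengths}
Let $0<\tau<\frac1{10}$ be an absolute constant, to be fixed in a moment. Take a
locally finite Whitney covering of $\HH$ by disks
\[
B_k=B(a_k,\tau\sigma_k),\qquad\sigma_k=\sigma(a_k),\qquad k=1,2,\dots,
\]
with bounded overlap, and a smooth partition of unity $\eta_k\ge0$ with
$\operatorname{supp}\eta_k\subset B_k$ and $|\nabla\eta_k|\lesssim1/\sigma_k$.
Let $m_k$ be the midpoint of $I(a_k)$, and let $I_k^\pm$ be the closed
intervals with midpoint $m_k$ and lengths $(1\pm2\tau)\sigma_k$. Then
\[
I_k^-\subset I(z)\subset I_k^+\qquad\text{for }z\in B_k .
\]
We fix $\tau$ so small that the two halves of $I_k^-$ and the two components of
$\R\setminus I_k^+$ all have harmonic measure greater than $\frac15$ at every
point of $2B_k$. This is possible because the condition is invariant under
similarities, and the four measures tend to $\frac14$ as $\tau\to0$.

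On the target side, put
\[
c_k=\psi(m_k),\qquad v_k^\pm=|\psi(I_k^\pm)|,\qquad\rho_k=\rho_{c_k},\qquad
\ell_k=\int_{v_k^-/2}^{v_k^+}\rho_k(t)\,dt .
\]
If $(z,w)\in\Sigma$ and $z\in B_k$, then
\begin{equation}\label{eq:position}
c_k\in I(w),\qquad v_k^-\le\sigma(w)\le v_k^+,\qquad
\sigma(w)\rho_k(\sigma(w))\lesssim\ell_k .
\end{equation}
For the last inequality, integrate $\rho_k$ over $[\sigma(w)/2,\sigma(w)]$ and
use~\eqref{eq:rho}.

\begin{lemma}\label{lem:length}
For every $x\in F(2B_k)$ we have
$\ell_k\lesssim\delta_\X(x)\Lambda_\varphi(x)$.
\end{lemma}

\begin{proof}
We drop the index $k$. One endpoint of $\psi(I^+)$ differs from $c$ by at least
$v^+/2$. Suppose it is the left one; the other case is symmetric. Let $A$ be
the closed right half of $I^-$. Let $A'$ be the closed half-line to the left of
$I^+$, together with $\infty$. Then
\[
\psi(A)\subset[c,c+v^-],\qquad\psi(A')\subset[-\infty,c-v^+/2].
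\]
By the choice of $\tau$, the arcs $F(A)$ and $F(A')$ are admissible
in~\eqref{eq:Lambda}. So it suffices to show that $G\circ\Gamma$ has length
$\gtrsim\ell$ for every curve $\Gamma$ in $\ol\HH\cup\{\infty\}$ from $\psi(A)$
to $\psi(A')$.

Such a curve starts in $B(\hat c,2v^-)$. It ends at distance at least $v^+/2$
both from $\hat c$ and from its starting point. Put $t_j=2^jv^-$, and let
$N\ge0$ be the least integer with $8t_N>v^+$.

Apply~\eqref{eq:diamH} to the initial subarc of $\Gamma$ that ends on first
reaching distance $t_0/2$ from the starting point. It follows that
$G\circ\Gamma$ has length $\gtrsim t_0\rho(t_0)$. For $1\le j\le N$ we have
$2v^-\le t_j$ and $2t_j\le v^+/2$. Hence $\Gamma$ has a subarc that crosses the
annulus $t_j\le|w-\hat c|\le2t_j$ and stays in it, and these subarcs can be
chosen not to overlap. By~\eqref{eq:diamH}, the image of the $j$th one has
length $\gtrsim t_j\rho(t_j)$. Using~\eqref{eq:rho}, we conclude that
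\[
\operatorname{length}(G\circ\Gamma)\gtrsim\sum_{j=0}^Nt_j\rho(t_j)
\gtrsim\int_{t_0/2}^{8t_N}\rho(t)\,dt\ge\ell .\qedhere
\]
\end{proof}

\subsection*{Step 2. The perturbed projections}
Define smooth maps $V_k\colon\HH\to\R^2$ by
\[
V_k(w)=\rho_k(\sigma(w))\,(w-\hat c_k)
+5\,\ee\int_{v_k^-/2}^{\sigma(w)}\rho_k(t)\,dt .
\]
With $\rho_k$ and $\rho_k'$ evaluated at $\sigma(w)$, their differentials are
\[
DV_k(w)\zeta=\rho_k\,\zeta+\sigma(\zeta)\,b^k,\qquad
b^k=\rho_k'\,(w-\hat c_k)+5\rho_k\,\ee .
\]
Suppose that $(z,w)\in\Sigma$ and $z\in B_k$. Since $c_k\in I(w)$, both
coordinates of $w-\hat c_k=(w_1+c_k,w_2-c_k)$ lie in $[0,\sigma(w)]$. So
\eqref{eq:rho} and~\eqref{eq:position} give
\begin{equation}\label{eq:V}
|V_k(w)|\lesssim\ell_k,\qquad\rho_k\le b^k_i\le9\rho_k\quad(i=1,2).
\end{equation}

For a small $\eps>0$, define on $\HH\times\HH$ the smooth functions
\begin{align*}
P(z,w)&=z+\eps\sum_k\eta_k(z)\frac{\sigma_k}{\ell_k}V_k(w),\\
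\alpha(z,w)&=\eps\sum_k\eta_k(z)\frac{\sigma_k}{\ell_k}\rho_k(\sigma(w))>0 .
\end{align*}
At a point of $\Sigma$, \eqref{eq:V} shows that $|P-z|\lesssim\eps\sigma(z)$
and that
\[
DP\,(\xi,\zeta)=\xi+\alpha\zeta+\sigma(\zeta)b+T\xi,\qquad
\alpha\le b_i\le9\alpha,\qquad|T|\lesssim\eps .
\]
Here $b=\eps\sum_k\eta_k\sigma_kb^k/\ell_k$ and
$T\xi=\eps\sum_k\langle\nabla\eta_k,\xi\rangle\,\sigma_kV_k/\ell_k$. We fix the
absolute constant $\eps$ so that $|T|\le\frac1{400}$ and
$|P-z|\le\tau\sigma(z)/4$ on $\Sigma$. By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:DP}
|DP\,(\xi,\zeta)|\approx|\xi|+\alpha|\zeta|
\qquad\text{on }\Sigma,\text{ for }(\xi,\zeta)\in\mathcal K .
\end{equation}
Since $\sigma_k\approx\sigma(z)$ for $z\in B_k$, \eqref{eq:rho}
and~\eqref{eq:position} also give
\begin{equation}\label{eq:alpha}
\frac{\sigma(z)|G'(w)|}{\max\{\ell_k:z\in B_k\}}\lesssim\alpha(z,w)
\lesssim\frac{\sigma(z)}{\sigma(w)}\qquad\text{on }\Sigma .
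\end{equation}

Now repeat Steps 1 and 2 with $(\psi,G,z,w)$ replaced by $(\psi^{-1},F,w,z)$.
This yields a smooth map $P^*$ and a smooth function $\beta>0$ on
$\HH\times\HH$. On $\Sigma$ they satisfy $|P^*-w|\le\tau\sigma(w)/4$, the
counterpart of~\eqref{eq:alpha}, and
\begin{equation}\label{eq:DPstar}
|DP^*(\xi,\zeta)|\approx|\zeta|+\beta|\xi|
\qquad\text{for }(\xi,\zeta)\in\mathcal K .
\end{equation}
Multiplying the upper bounds for $\alpha$ and $\beta$, we find that
\begin{equation}\label{eq:ab}
\alpha\beta\lesssim1\qquad\text{on }\Sigma .
\end{equation}
This inequality is the reason why neither perturbation spoils the estimate
supplied by the other.

\subsection*{Step 3. Smoothing the graph}
The map $z\mapsto s=z+\Psi(z)$ is a homeomorphism of $\R^2$ that preserves
$\HH$. Let $z(s)$ be its inverse, and put
\[
w(s)=\Psi(z(s))=s-z(s),\qquad\gamma(s)=(z(s),w(s)).
\]
Then $\gamma$ maps $\HH$ onto $\Sigma$. The coordinates $z_i$ and $w_i$ are
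increasing functions of $s_i$ alone, and their sum is $s_i$. Hence $\gamma$ is
Lipschitz, and almost everywhere $Dz$ is a diagonal matrix with entries in
$[0,1]$.

Let $\theta\ge0$ be a standard mollifier, and let $r\colon\HH\to(0,\infty)$ be
smooth. The map
\[
\tilde\gamma(s)=\int_{\D}\gamma\big(s+r(s)u\big)\,\theta(u)\,du
\]
is smooth on $\HH$, and $|\tilde\gamma-\gamma|\lesssim r$. For $\nu\in\R^2$,
\[
\big|D\tilde\gamma(s)\nu-(\xi,\zeta)\big|\lesssim|\nabla r(s)||\nu|,
\qquad\text{where }\xi=Q\nu,\quad\zeta=\nu-Q\nu,
\]
and $Q=\int Dz(s+r(s)u)\theta(u)\,du$ is again diagonal with entries in
$[0,1]$. In particular, $(\xi,\zeta)\in\mathcal K$ and $|\xi|+|\zeta|\ge|\nu|$.

On compact parts of $\Sigma$, the right-hand sides of~\eqref{eq:DP}
and~\eqref{eq:DPstar} are therefore at least a positive multiple of $|\nu|$.
Since $P$ and $P^*$ are smooth, there is a function $\kappa>0$ on $\HH$,
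bounded away from zero on compact sets, with the following property. If
$r+|\nabla r|\le\kappa$, then $\tilde\gamma$ takes values in $\HH\times\HH$,
and the maps
\[
R=P\circ\tilde\gamma,\qquad R^*=P^*\circ\tilde\gamma
\]
satisfy
\begin{gather}
|R(s)-z(s)|\le\tfrac\tau2\,\sigma(z(s)),\qquad
|R^*(s)-w(s)|\le\tfrac\tau2\,\sigma(w(s)),\label{eq:close}\\
|DR(s)\nu|\approx|\xi|+\alpha|\zeta|,\qquad
|DR^*(s)\nu|\approx|\zeta|+\beta|\xi| .\label{eq:DR}
\end{gather}
Here $\alpha$ and $\beta$ are evaluated at $\gamma(s)$, and the constants are
still absolute. We take $r=\sum_kr_k\eta_k$, where the numbers $r_k>0$ satisfy
$r_k(1+\|\nabla\eta_k\|_\infty)\le2^{-k}\inf_{B_k}\kappa$.

By~\eqref{eq:DR}, $R$ is a local diffeomorphism. By~\eqref{eq:close}, it maps
$\HH$ into $\HH$ and extends continuously to $\partial\HH\cup\{\infty\}$, where
it agrees with $z(\cdot)$. So $R\colon\HH\to\HH$ is proper, hence a covering
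map, hence a diffeomorphism. Its extension is a homeomorphism of
$\ol\HH\cup\{\infty\}$. The same holds for $R^*$, with boundary values
$w(\cdot)$. Consequently $H=R^*\circ R^{-1}$ has boundary values $\psi$, and
\[
h=G\circ H\circ F^{-1}
\]
is a homeomorphic extension of $\varphi$ and a smooth diffeomorphism of $\X$
onto $\Y$.

\subsection*{Step 4. The estimates}
Fix $s\in\HH$, and write $(z,w)=\gamma(s)$ and $x=F(R(s))$. By~\eqref{eq:DR}
and~\eqref{eq:ab},
\[
|DR^*\nu|\lesssim|\zeta|+\beta|\xi|
\lesssim\frac{\alpha|\zeta|+|\xi|}{\alpha}\lesssim\frac{|DR\,\nu|}\alpha .
\]
Together with the symmetric inequality, this gives
\begin{equation}\label{eq:DH}
|DH(R(s))|\lesssim1/\alpha,\qquad|DH^{-1}(R^*(s))|\lesssim1/\beta .
\end{equation}
By~\eqref{eq:close} and~\eqref{eq:koebe}, we have
$|G'(R^*(s))|\approx|G'(w)|$ and $\sigma(z)|F'(R(s))|\approx\delta_\X(x)$.
Moreover, $R(s)\in2B_k$ whenever $z\in B_k$. Thus~\eqref{eq:DH},
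\eqref{eq:alpha} and Lemma~\ref{lem:length} yield
\[
|Dh(x)|\lesssim\frac{\sigma(z)|G'(w)|}{\alpha\,\delta_\X(x)}
\lesssim\frac{\max\{\ell_k:z\in B_k\}}{\delta_\X(x)}\lesssim\Lambda_\varphi(x).
\]
The bound for $Dh^{-1}$ follows in the same way from the second inequality
in~\eqref{eq:DH}. This proves~\eqref{eq:upper}.

Finally, suppose that $\varphi$ has a quasiconformal extension. Then $\psi$ and
$\psi^{-1}$ are quasisymmetric, so the ratios $v_k^+/v_k^-$ are bounded.
By~\eqref{eq:rho}, $\ell_k$ is then at most a constant times
$\sigma(w)|G'(w)|$ for $z\in B_k$. So~\eqref{eq:alpha} and its counterpart for
$\beta$ show that $\alpha\beta$ is bounded away from zero. By~\eqref{eq:DH},
$H$ is quasiconformal, and hence so is $h$. The proof of
Theorem~\ref{thm:upper} is complete. \qed

\section{Lower estimates for arbitrary extensions}

We now prove Theorem~\ref{thm:lower}, and then deduce Theorem~\ref{thm:main}
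and the corollaries. The main point is an estimate for real-valued functions.

\begin{lemma}\label{lem:scalar}
Let $x\in\X$ and $\delta=\delta_\X(x)$, and let $I,J\subset\partial\X$ be
closed arcs with $\omega_x(I),\omega_x(J)>\frac15$. Suppose that
$u\in C(\ol\X)\cap\W^{1,1}_{\loc}(\X)$ satisfies $u\le0$ on $I$ and
$u\ge\lambda>0$ on $J$. Then, for an absolute constant $C$,
\[
\lambda\,\delta\le C\int_{\X\cap B(x,C\delta)}|\nabla u| .
\]
\end{lemma}

\begin{proof}
The Meyers--Serrin construction gives, for each $\eps>0$, a function
$\tilde u\in C^\infty(\X)$ with $|\tilde u-u|\le\eps\delta_\X$ and
$\int_\X|\nabla\tilde u-\nabla u|\le\eps$. So we may assume that $u$ is smooth
in $\X$.

Let $\Theta\colon\D\to\X$ be conformal with $\Theta(0)=x$, so that
$|\Theta'(0)|\approx\delta$. The arcs $I'=\Theta^{-1}(I)$ and
$J'=\Theta^{-1}(J)$ are disjoint and longer than $2\pi/5$.
By~\eqref{eq:radius} there are $a\in I'$, $b\in J'$ and an absolute constant
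$C_1$ such that
\[
\Theta\big([0,a]\cup[0,b]\big)\subset B(x,C_1\delta).
\]

Fix $0<t<\lambda$. Choose $s\in(\frac12,1)$ so that $u\circ\Theta<t$ on $sI'$
and $u\circ\Theta>t$ on $sJ'$. The compact set
$\{u\circ\Theta=t\}\cap s\ol\D$ separates these two arcs in $s\ol\D$. Since a
closed disk is unicoherent, one component $E$ of this set already separates
them. Thus $E$ meets both of the remaining arcs of the circle $s\,\partial\D$,
which gives $\diam E\ge2s\sin(\pi/5)\ge\frac12$. It also meets
$[0,sa]\cup[0,sb]$.

By Lemma~\ref{lem:diam}, $\Theta(E)$ is a continuum in $\X\cap\{u=t\}$ of
diameter $\gtrsim\delta$, and it meets $B(x,C_1\delta)$. Hence
\[
\mathcal H^1\big(\{u=t\}\cap\X\cap B(x,(C_1+1)\delta)\big)\gtrsim\delta .
\]
Integrate over $0<t<\lambda$ and apply the coarea formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $x$, and fix arcs $I,J$ as in~\eqref{eq:Lambda}. The internal distance need
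not be continuous on $\ol\Y$, so we approximate it. Let $\Y_\eps$ be the open
$\eps$-neighbourhood of $\ol\Y$. Let $d_\eps(y)$ be the infimum of the lengths
of the curves in $\Y_\eps$ from $\varphi(I)$ to $y$. This function is finite
and locally $1$-Lipschitz on $\Y_\eps$. Hence $u=d_\eps\circ f$ belongs to
$C(\ol\X)\cap\W^{1,1}_{\loc}(\X)$, vanishes on $I$, and satisfies
$|\nabla u|\le|Df|$ almost everywhere. Lemma~\ref{lem:scalar} gives
\[
\min_{\varphi(J)}d_\eps\lesssim\delta_\X(x)\,\mathcal M(\chi_\X|Df|)(x).
\]
As $\eps\to0$, the left-hand side increases to $d_\Y(\varphi(I),\varphi(J))$,
by the Arzel\`a--Ascoli theorem and the lower semicontinuity of length. Now
take the supremum over $I$ and $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). Theorem~\ref{thm:lower}, applied to $f$ and to $g$,
and the maximal theorem show that (b) implies (c). Theorem~\ref{thm:upper}
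shows that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qconvex}]
Let $f\colon\ol\X\to\C$ be a continuous extension in $\W^{1,p}(\X,\C)$. Apply
Lemma~\ref{lem:scalar} with $u=\dist(f,\varphi(I))$ and
$\lambda=\dist(\varphi(I),\varphi(J))$. By quasiconvexity,
$\Lambda_\varphi\le C(\Y)\mathcal M(\chi_\X|Df|)$. The same argument applies to
$\varphi^{-1}$, so (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bilip}]
Theorem~\ref{thm:lower} for the identity map of $\ol\X$ gives
$\Lambda_{\id}\lesssim1$. Hence
$\Lambda_\varphi\le L\Lambda_{\id}\lesssim L$, and likewise
$\Lambda_{\varphi^{-1}}\lesssim L'$. Now apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
The comparability follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}
and the maximal theorem. Let $p,q\ge2$, let $h_j$ be a minimizing sequence, and
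let $\Theta\colon\D\to\X$ be conformal. The homeomorphisms $h_j\circ\Theta$
have bounded Dirichlet integrals and common boundary values. By the
Courant--Lebesgue lemma they are equicontinuous on $\ol\D$. Thus the $h_j$ are
equicontinuous on $\ol\X$, and in the same way the $h_j^{-1}$ are
equicontinuous on $\ol\Y$. Along a subsequence, both converge uniformly to
mutually inverse maps. The limit is a minimizer, since both integrals
in~\eqref{eq:total} are weakly lower semicontinuous.
\end{proof}

\section{The endpoint exponent, holes, and the whole plane}

This section contains the proof of Theorem~\ref{thm:variants}.

\begin{proof}[Proof of {\rm(i)}]
An invertible $2\times2$ matrix satisfies $|A^{-1}||\det A|=|A|$. So every
diffeomorphism $h\colon\X\to\Y$ satisfies
\begin{equation}\label{eq:L1}
\int_\X|Dh|=\int_\Y|Dh^{-1}| .
\end{equation}
If $p=1<q$, the extension of Theorem~\ref{thm:upper} has $h^{-1}\in\W^{1,q}$
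by Theorem~\ref{thm:lower}, and then $h\in\W^{1,1}$ by~\eqref{eq:L1}. The case
$q=1<p$ is symmetric. For $p=q=1$ we use the theorem of Hencl and
Pratelli~\cite{HP}: a planar $\W^{1,1}$-homeomorphism that is continuous up to
the boundary is a limit in $\W^{1,1}$ of diffeomorphisms with the same boundary
values. By~\eqref{eq:L1}, any of these diffeomorphisms satisfies (a).
\end{proof}

For the other two parts we note that condition (c) only concerns a
neighbourhood of the boundary. Let $\X$ and $\Y$ be Jordan domains, and let $U$
be a relatively open neighbourhood of $\partial\X$ in $\ol\X$. Suppose that
$f\in C(U)\cap\W^{1,p}(U\cap\X)$ extends $\varphi$ and maps $U\cap\X$ into
$\Y$, where $p>1$. Then
\begin{equation}\label{eq:local}
\Lambda_\varphi\in\LL^p(\X).
\end{equation}
Indeed, take a conformal map $\Theta\colon\D\to\Y$ and a smooth function
$\eta\colon\ol\X\to[0,1]$ that is supported in $U$ and equals $1$ near
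$\partial\X$. Then $\Theta(\eta\cdot\Theta^{-1}\circ f)$ is a continuous
$\W^{1,p}$-extension of $\varphi$ with values in $\ol\Y$, and
Theorem~\ref{thm:lower} applies.

\begin{proof}[Proof of {\rm(ii)}]
Fix a boundary curve $\Gamma$ of $\X$. After M\"obius transformations with
poles outside $\ol\X$ and $\ol\Y$, we may assume that $\Gamma$ and
$\varphi(\Gamma)$ are the outer boundaries. Apply~\eqref{eq:local} to $f$ and
to $g$ in the Jordan domains that these curves enclose.
Theorem~\ref{thm:upper} then gives a diffeomorphic bi-Sobolev extension of
$\varphi|_\Gamma$, which has the same orientation as $f$. Restrict it to a thin
collar between $\Gamma$ and a smooth Jordan curve.

Do this for every boundary curve. If the collars are thin enough, they are
disjoint in $\X$ and their images are disjoint in $\Y$. What remains of $\X$
and $\Y$ are two smooth compact planar surfaces with the same number of
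boundary curves. Near these curves we have diffeomorphisms that all have the
same orientation. By the classification of surfaces, their germs extend to a
diffeomorphism between the two surfaces. This part of the map and its inverse
have bounded derivatives, so (a) holds.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Inside $\Gamma$, define $h$ by Theorem~\ref{thm:main}. Inversions about
interior points turn the exteriors of $\Gamma$ and $f(\Gamma)$ into bounded
Jordan domains, with $\infty$ going to $0$. By~\eqref{eq:local} and
Theorem~\ref{thm:upper}, the boundary map has a diffeomorphic bi-Sobolev
extension between these domains. After composing it with a diffeomorphism that
is the identity outside a compact subset, we may assume that it fixes $0$.
Inverting back, we obtain a homeomorphism $h$ of $\C$.

It remains to check the Sobolev regularity across $\Gamma$. Let $u$ be a
coordinate of $h-f$. It is continuous, vanishes on $\Gamma$, and belongs to
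$\W^{1,p}(B\setminus\Gamma)$ for every disk $B$. The truncations
$\operatorname{sgn}(u)(|u|-\eps)_+$ vanish near $\Gamma$, so they are bounded
in $\W^{1,p}(B)$. They converge uniformly to $u$ as $\eps\to0$. Hence
$u\in\W^{1,p}(B)$, and so $h\in\W^{1,p}_{\loc}$. The same argument applies to
$h^{-1}-g$ along $f(\Gamma)$.
\end{proof}

\section{Failure of uniform bounds in annuli}

Finally, we construct Example~\ref{ex:annulus}. Let $S$ be the piecewise linear
function with nodes
\[
S(1/n)=1/n,\qquad S(1/2)=2/n,\qquad S(1)=1 .
\]
Let $T$ be continuous, equal to $0$ for $t\le\frac14$, equal to $2\pi n$ for
$t\ge\frac12$, and linear in between. Put
\[
f(te^{i\theta})=S(t)e^{i(\theta+T(t))},\qquad
g(te^{i\theta})=S(t)e^{i(\theta-T(t))}.
\]
Both maps are the identity on the boundary. They twist $n$ times in opposite
directions, so $g$ is homotopic to $f^{-1}$ relative to the boundary. The
twisting takes place where $S\le2/n$, and therefore
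\[
|Df|,\ |Dg|\le|S'|+S/t+S|T'|\le2+2+16\pi<60 .
\]

Let $h$ be bi-Lipschitz and homotopic to $f$ relative to the boundary. It is
$K$-quasiconformal with $K=\|Dh\|_\infty\|Dh^{-1}\|_\infty$. The radial
segments crossing the annulus form a family of modulus $2\pi/\log n$. Their
images wind $n$ times around the origin, so the metric $1/(2\pi n|z|)$ is
admissible for the image family. Hence
\[
\frac{2\pi}{\log n}\le K\,\frac{2\pi\log n}{(2\pi n)^2},
\]
that is, $K\ge(2\pi n/\log n)^2$. \qed

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial
differential equations and quasiconformal mappings in the plane}, Princeton
University Press, 2009.

\bibitem{Ba} J. M. Ball, \emph{Global invertibility of Sobolev functions and
the interpenetration of matter}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{88}
(1981).

\bibitem{DP} S. Daneri and A. Pratelli, \emph{A planar bi-Lipschitz extension
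theorem}, Adv. Calc. Var. \textbf{8} (2015).

\bibitem{Du} P. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{GH} F. W. Gehring and W. K. Hayman, \emph{An inequality in the theory
of conformal mapping}, J. Math. Pures Appl. \textbf{41} (1962).

\bibitem{Gu} V. Guirardel, \emph{C\oe ur et nombre d'intersection pour les
actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38}
(2005).

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces},
Springer, 2001.

\bibitem{HK} S. Hencl and P. Koskela, \emph{Lectures on mappings of finite
distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{HP} S. Hencl and A. Pratelli, \emph{Diffeomorphic approximation of
$W^{1,1}$ planar Sobolev homeomorphisms}, J. Eur. Math. Soc. \textbf{20}
(2018).

\bibitem{JK} D. Jerison and C. Kenig, \emph{Hardy spaces, $A_\infty$, and
singular integrals on chord-arc domains}, Math. Scand. \textbf{50} (1982).

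\bibitem{KKO} P. Koskela, A. Koski and J. Onninen, \emph{Sobolev homeomorphic
extensions onto John domains}, J. Funct. Anal. \textbf{279} (2020).

\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic
Sobolev extensions to Jordan domains and the inner distance},
arXiv:2611.24317.

\bibitem{KO1} A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions},
J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem{KO2} A. Koski and J. Onninen, \emph{The Sobolev Jordan--Sch\"onflies
problem}, Adv. Math. \textbf{413} (2023).

\bibitem{KO} A. Koski and J. Onninen, \emph{Bi-Sobolev extensions},
arXiv:2211.08498.

\bibitem{KOX} A. Koski, J. Onninen and H. Xu, \emph{Characterizing Sobolev
homeomorphic extensions via internal distances}, preprint, 2025.

\bibitem{Ko} L. V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in
the plane}, Bull. Lond. Math. Soc. \textbf{51} (2019).

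\bibitem{Mi} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert
space}, Duke Math. J. \textbf{29} (1962).

\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps},
Springer, 1992.

\bibitem{Tu} P. Tukia, \emph{The planar Sch\"onflies theorem for Lipschitz
maps}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5} (1980).

\bibitem{Va} J. V\"ais\"al\"a, \emph{Homeomorphisms of bounded length
distortion}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{12} (1987).

\bibitem{Zha} Y. R.-Y. Zhang, \emph{Schoenflies solutions with conformal
boundary values may fail to be Sobolev}, Ann. Acad. Sci. Fenn. Math.
\textbf{44} (2019).

\bibitem{Zhu} Y. Zhu, \emph{Homeomorphic extensions in bi-Orlicz--Sobolev
spaces}, arXiv:2601.14486.

\end{thebibliography}
\end{document}
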